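# A dimension-free Wilks theorem for covariance matrices with sharp minimax power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Peng and Wang gave an empirical likelihood test for a covariance matrix whose null limit does not depend on the dimension. Its separation rate is not optimal. Kim and Ramdas obtained a dimension-free limit and the optimal rate, lost a factor √2 in efficiency, and asked whether this loss is necessary. We construct a closed-form statistic with a dimension-free limit and no such loss. For testing a given covariance matrix it needs only a Lindeberg condition, even when the mean is unknown. For Gaussian data we also determine the exact asymptotic minimax power for testing identity and bandedness, with no relation between dimension and sample size. The new test attains it.

## 1. Previous results and what is new

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$ with mean $\mu$, covariance $\Sigma$ and finite fourth moments. The dimension and the law may depend on $n$. Write $z_\alpha=\Phi^{-1}(1-\alpha)$. Our benchmark is the Gaussian problem
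$$\Sigma=I\quad\text{against}\quad\|\Sigma-I\|_F\ge b\sqrt{p/n},\qquad p\to\infty. \tag{1}$$

**Dimension-free limits.** Zhang, Peng and Wang [1, Theorem 2.1] test $\Sigma=\Sigma_0$ by an empirical likelihood ratio with a $\chi^2_2$ limit for fixed or divergent $p$. They assume a Lyapunov condition, their (2.2), and for unknown $\mu$ a further condition, their (2.3). Their Gaussian test of bandwidth $\tau$ requires $\tau=o(\|\Sigma\|_F)$ and variances bounded above and below. In (1) their test needs $b$ of order $n^{1/4}$.

The cross U-statistic of Kim and Ramdas [2] is asymptotically $N(0,1)$ in every dimension regime and has the optimal rate. Its high-dimensional power corresponds to $\Phi(b^2/(2\sqrt2)-z_\alpha)$. They leave open whether the factor $\sqrt2$ can be removed [2, §1.1]. Chatterjee and Ramdas [3] obtain a normal limit from a martingale with deterministic row weights, also at a cost in power. Li, Cai and Hu [4] use martingalized U-statistics for sequential inference.

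**The complete U-statistic.** This statistic [5, 6] has power $\Phi(b^2/2-z_\alpha)$ in (1), but in general its null limit depends on an unknown spectrum. Such limits can be estimated by resampling. Wang and Xu [7] do so for means and retain oracle power; see also [8]. Closed-form moment matching can leave a size error that does not vanish [9].

**Lower bounds.** Cai and Ma [6] proved that the rate in (1) is optimal for bounded $p/n$, and noted that their argument fails otherwise. Hansen, Ploberger and Tong [10] found the exact power envelope against a dense prior when $p/n\to\gamma\in(0,\infty)$. Butucea and Zgheib [11] found sharp constants for alternatives with decay constraints.

**What is new.** We construct one statistic, using no resampling, with the following properties.

1. It obeys Wilks's theorem under a condition strictly weaker than (2.2) of [1], and (2.3) is dropped. For Gaussian bandedness, every $\tau<p$ and every positive definite $\Sigma$ are allowed.
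2. Its signed root is asymptotically $N(0,1)$ for every spectrum. When no eigenvalue dominates, it is asymptotically *equal* to the complete U-statistic. This answers the question in [2] while keeping a single null limit. The result holds for mean testing in any separable Hilbert space.
3. Its power $\Phi(b^2/2-z_\alpha)$ is exactly minimax in (1) for every $p\to\infty$, including $p/n\to0$ and $p/n\to\infty$. The analogue holds for bandedness.

## 2. Results

### 2.1 The statistic

Let $W_1,\dots,W_N$ be i.i.d. square-integrable elements of a separable real Hilbert space. The space and the law may depend on $N$. Put $\Delta=EW_1$ and $\xi_i=W_i-\Delta$. Let $\Theta$ be the covariance operator, and assume $\sigma:=\|\Theta\|_{HS}>0$. Define
$$h=\langle\xi_1,\xi_2\rangle/\sigma,\qquad g=E[h^2\mid\xi_1].$$
Thus $Eh^2=1$. Our assumption is
$$E[g;\,g>\varepsilon N]+E[h^2;\,|h|>\varepsilon N]\to0\quad\text{for every }\varepsilon>0. \tag{$L_N$}$$
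It holds for every fixed law. It also holds if $E|h|^{2+\delta}=o(N^{\delta/2})$ for some $\delta>0$, since $Eg^{1+\delta/2}\le E|h|^{2+\delta}$.

For $2\le i\le N$ set
$$d_i=\sum_{j<i}\langle W_i,W_j\rangle,\qquad R_i=\sum_{j=i}^N(j-1),\qquad \hat\sigma^2=\frac1{R_2}\sum_{j<k}\langle W_j,W_k\rangle^2,$$
$$x_i=\frac{d_i}{\hat\sigma\sqrt{R_i}}\exp\Big(-\frac1{2\hat\sigma^2}\sum_{j=2}^{i-1}\frac{d_j^2}{R_j}\Big),\qquad T=\sum_{i=2}^Nx_i .$$
The empirical likelihood statistic is
$$\ell=-2\log\sup\Big\{\prod_{i=2}^N(N-1)p_i:\ p_i\ge0,\ \sum p_i=1,\ \sum p_ix_i=0\Big\}.$$
Put $T=\ell=0$ if $\hat\sigma=0$. We reject when $T>z_\alpha$. All our results also hold for the rule $\operatorname{sgn}(T)\sqrt\ell>z_\alpha$.

**Theorem 1.** Assume $(L_N)$ and let $\kappa=N\|\Delta\|^2/(\sqrt2\,\sigma)$.

(i) If $\Delta=0$, then $T\Rightarrow N(0,1)$ and $\ell=T^2+o_P(1)\Rightarrow\chi^2_1$.

(ii) If $\kappa=O(1)$ and $\|\Theta\|_{op}=o(\sigma)$, then $\ell=T^2+o_P(1)$ and
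$$T=\frac1{\sigma\sqrt{R_2}}\sum_{j<i}\langle W_i,W_j\rangle+o_P(1),\qquad T-\kappa\Rightarrow N(0,1).$$

(iii) If $\kappa\to\infty$, then $T\to\infty$ and $\ell\to\infty$ in probability.

The idea is as follows. Under the null, the $d_i$ are the usual martingale increments of a degenerate U-statistic [12]. Dividing by $\sqrt{R_i}$ makes their quadratic variation diverge, whatever the spectrum. After the Dambis–Dubins–Schwarz time change, $T$ resembles $\int_0^\infty e^{-s/2}dB_s\sim N(0,1)$. When no eigenvalue dominates, the exponential factor cancels the division by $\sqrt{R_i}$. Hadad et al. [13] use related "stick-breaking" weights to fix a martingale's total variance in adaptive experiments.

### 2.2 Covariance hypotheses with unknown mean

Let $\mathcal L$ be a linear map from the symmetric matrices, with the Frobenius inner product, to a Euclidean space. We test
$$H_0:\ \mathcal L(\Sigma-\Sigma_0)=0.$$
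The identity map gives $\Sigma=\Sigma_0$. The projection $\Pi_\tau$ onto the entries with $|j-l|\ge\tau$, with $\Sigma_0=0$, gives bandedness.

Choose any integers $m\to\infty$ with $m=o(n)$, for example $m=\lfloor\sqrt n\rfloor$. Form $N=\lfloor n/m\rfloor$ disjoint groups of size $m$, with unbiased sample covariances $\hat\Sigma_k$. Apply §2.1 to
$$W_k=\sqrt m\,\mathcal L(\hat\Sigma_k-\Sigma_0).$$
Let $Y=\mathcal L((X-\mu)(X-\mu)^T)$ have covariance operator $\Theta_Y$, and assume $\sigma_Y:=\|\Theta_Y\|_{HS}>0$. Let $\Omega$ be the operator $A\mapsto2\Sigma A\Sigma$.

**Theorem 2.** Assume one of the following.

(a) $\mathcal L$ is the identity and $Y$ satisfies $(L_n)$.

(b) $Y$ satisfies $(L_n)$ and $\|\mathcal L\Omega\mathcal L^*\|_{HS}=o(m\sigma_Y)$.

(c) $X=\mu+\Gamma Z$, where $Z$ has independent standardized coordinates, with $EZ_j^8$ uniformly bounded and $EZ_j^4-1$ uniformly bounded away from zero.

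Then $W_1$ satisfies $(L_N)$. Hence Theorem 1 applies, with
$$\kappa=(1+o(1))\,\frac{n\|\mathcal L(\Sigma-\Sigma_0)\|^2}{\sqrt2\,\sigma}.$$
In particular $\ell\Rightarrow\chi_1^2$ under $H_0$, for every sequence $p=p_n$. In cases (b) and (c), $\|\Theta-\Theta_Y\|_{HS}=o(\sigma_Y)$, so not knowing $\mu$ costs nothing asymptotically.

Condition (2.2) of [1] includes $E|h|^{2+\delta}=o(n^{(\delta+\min(2,\delta))/4})$ for the kernel of $Y$, and so implies (a). For a fixed law, (a) needs only four moments and $\sigma_Y>0$.

### 2.3 Exact minimax power

**Theorem 3.** Let $X\sim N(\mu,\Sigma)$ with $\Sigma\succ0$. Fix $b>0$, $M>1$ and $\alpha\in(0,1)$. Consider either problem below as $n\to\infty$.

* **Identity.** Here $p\to\infty$, $H_0$ is $\Sigma=I$, and $\mathcal A=\{\Sigma:\|\Sigma-I\|_F\ge b\sqrt{p/n}\}$.
* **Bandedness.** Here $\tau\ge1$, $p-\tau\to\infty$, $H_0$ is $\Pi_\tau\Sigma=0$, and
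$$\mathcal A=\Big\{\Sigma:\ M^{-1}I\preceq\Sigma\preceq MI,\quad \frac{n\|\Pi_\tau\Sigma\|_F^2}{\sqrt2\,\|\Pi_\tau\Omega\Pi_\tau\|_{HS}}\ge\frac{b^2}2\Big\}.$$

Then $P(T>z_\alpha)\to\alpha$ uniformly over $H_0$, and
$$\lim_n\ \inf_{\Sigma\in\mathcal A}P_\Sigma(T>z_\alpha)=\Phi(b^2/2-z_\alpha).$$
Every sequence of tests $\phi_n$ of asymptotic level $\alpha$, even with $\mu$ known, satisfies
$$\limsup_n\ \inf_{\Sigma\in\mathcal A}E_\Sigma\phi_n\le\Phi(b^2/2-z_\alpha).$$

For example, at level $0.05$, a limiting power of $0.90$ here corresponds to $0.66$ after the $\sqrt2$ loss.

**Scope.** Unlike [2], we give no rate for the normal approximation. It may be slow when very few eigenvalues of $\Theta$ dominate. In that regime we prove validity and consistency for $\kappa\to\infty$, but not equality of power with the complete U-statistic.

## 3. The Lindeberg condition

Throughout, $C$ denotes a constant independent of $n$ and $N$. For i.i.d. centred Hilbert-valued $V_j$, direct expansion gives
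$$E\Big\|\sum_{j\le k}V_j\Big\|^4\le kE\|V_1\|^4+3k^2(E\|V_1\|^2)^2. \tag{2}$$

A *kernel* is a symmetric function $h(\omega,\omega')$ of two i.i.d. observations with $E[h\mid\omega]=0$ and $Eh^2=O(1)$. Write $g_h=E[h^2\mid\omega]$. Call $h$ *$N$-regular* if the display $(L_N)$ holds for $h$ and $g_h$.

**Lemma 4.**

(a) A kernel is $N$-regular if and only if $h=h'+h''$ for kernels with
$$Eh''^2\to0,\qquad Eg_{h'}^2=o(N),\qquad Eh'^4=o(N^2).$$
Hence regularity is preserved by sums, bounded multiples, and perturbations that tend to zero in $L^2$.

(b) Assume $(L_N)$, and let $e=e_N$ be a unit vector. Then $u=\langle e,\xi_1\rangle/\sqrt\sigma$ has $Eu^2\le1$. Moreover $u=u'+u''$, with both terms centred, $Eu'^4=o(N)$ and $Eu''^2\to0$.

*Proof.* (a) Choose $\varepsilon_N\to0$ so slowly that $(L_N)$ holds with $\varepsilon=\varepsilon_N$. Let $k$ equal $h$ where $|h|$, $g_h(\omega)$ and $g_h(\omega')$ are all at most $\varepsilon_NN$, and zero elsewhere. Then $E(h-k)^2\to0$.

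Put $h'=k-E[k\mid\omega]-E[k\mid\omega']+Ek$. The map $k\mapsto h'$ is an orthogonal projection that fixes $h$, so $E(h-h')^2\to0$. Also
$$Eh'^4\le4^4Ek^4=O(\varepsilon_N^2N^2),\qquad g_{h'}\le2g_h1\{g_h\le\varepsilon_NN\}+2Eh^2.$$
The second bound gives $Eg_{h'}^2=o(N)$.

Conversely, nonnegative variables with $U\le U'+U''$ satisfy $U1\{U>a\}\le4U'^2/a+2U''$. Apply this to $g_h\le2g_{h'}+2g_{h''}$ and to $h^2\le2h'^2+2h''^2$.

(b) Scale so that $\sigma=1$. Then $Eu^2\le\|\Theta\|_{op}\le1$. Let $A=\{u^2>\varepsilon N\}$, so $P(A)\le1/(\varepsilon N)$. The operator $\Theta_A=E[\xi_1\otimes\xi_1;A]$ satisfies $0\preceq\Theta_A\preceq\Theta$. Thus for every $\delta>0$,
$$E[u^2;A]^2\le\|\Theta_A\|_{HS}^2\le\operatorname{tr}(\Theta_A\Theta)=E[g;A]\le\delta/\varepsilon+E[g;g>\delta N].$$
Hence $E[u^2;A]\to0$. Truncate $u$ at $\sqrt{\varepsilon_NN}$, with $\varepsilon_N\to0$ slowly, and centre. ∎

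## 4. Proof of Theorem 1

### 4.1 Preliminary bounds

The statistics are scale invariant, so assume
$$E\langle W_1,W_2\rangle^2=\|\Theta+\Delta\otimes\Delta\|_{HS}^2=1.$$
Then $\max(\sigma,\|\Delta\|^2)\le1\le\sigma+\|\Delta\|^2$. Put $\nu=N\|\Delta\|^2\le N$. In cases (i) and (ii), $\nu=O(1)$ and $\sigma\to1$. In case (iii), $\nu\to\infty$.

Apply Lemma 4 to the terms of
$$\langle W_1,W_2\rangle=\langle\xi_1,\xi_2\rangle+\langle\Delta,\xi_1\rangle+\langle\Delta,\xi_2\rangle+\|\Delta\|^2.$$
This shows that $\langle W_1,W_2\rangle$ is within $o(1)$ in $L^2$ of a symmetric $f$ with $Ef^4=o(N^2)$ and $E(E[f^2\mid W_1])^2=o(N)$. By Hoeffding's variance formula, the average of $f^2$ over pairs has variance $o(1)$. It differs from $\hat\sigma^2$ by $o(1)$ in $L^1$. Hence $\hat c:=\hat\sigma^{-2}\to1$ in probability, for every $\Delta$.

Define
$$y_i=\frac{d_i}{\sqrt{R_i}},\qquad\Lambda_k=\sum_{i=2}^ky_i^2,\qquad x_i(c)=\sqrt c\,y_ie^{-c\Lambda_{i-1}/2},\qquad T(c)=\sum_ix_i(c).$$
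Then $x_i=x_i(\hat c)$ and $T=T(\hat c)$. All estimates involving $c$ are uniform over $c\in[1/2,2]$, so we may substitute $\hat c$.

Let $S_k=\sum_{j\le k}\xi_j$, let $(\mathcal F_k)$ be the natural filtration, and put
$$b_i=E[d_i\mid\mathcal F_{i-1}]=(i-1)\nu/N+\langle\Delta,S_{i-1}\rangle.$$
Since $d_i=\langle W_i,S_{i-1}\rangle+(i-1)\langle W_i,\Delta\rangle$, the normalization gives
$$Ed_i=(i-1)\nu/N,\qquad\operatorname{Var}b_i\le i\nu/N,\qquad Ed_i^2\le i+i^2\nu/N. \tag{3}$$
Also $R_i=(N-i+1)(N+i-2)/2\le N^2/2$, and so
$$\tfrac12N(N-i+1)\le R_i\le N(N-i+1),\qquad\sum_{i>K}R_i^{-1/2}\le3\sqrt{1-K/N},\qquad\sum_iR_i^{-1}\le\frac{C\log N}N. \tag{4}$$

**Lemma 5.** Let $y_*=\max_i|y_i|$. For $1\le K<N$ let
$$G_K(c)=\sum_{i>K}(y_i-Ey_i)e^{-c(\Lambda_{i-1}-\Lambda_K)/2}.$$
Then $P(y_*>x)\le C(1+\nu)/x^2$, and
$$E\sup_c\big(|G_K(c)|+|G_K'(c)|\big)\le CA_N,\qquad A_N:=1+\sqrt\nu+\nu\sqrt{(\log N)/N}.$$
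The constant $C$ is absolute.

*Proof.* Let $W_0$ be an independent copy of $W_1$, and put $D=\max_{k\le N}|\langle W_0,W_1+\dots+W_k\rangle|$. Doob's inequality gives $ED^2\le8N+2N\nu$. Each $|d_i|$ is stochastically dominated by $D$. By (4),
$$P(y_*>x)\le\sum_{j\ge1}P(D^2>x^2Nj/2)\le\frac{2ED^2}{Nx^2}.$$
This proves the first claim, and gives $Ey_*\le C\sqrt{1+\nu}$.

For $s\ge0$ define the predictable indicators $J_i=1\{i>K,\ \Lambda_{i-1}-\Lambda_K\le s\}$, and put $B(s)=\sum_i(y_i-Ey_i)J_i$. Note that $\sum y_i^2J_i\le s+y_*^2$. Write $\beta_i=b_i/\sqrt{R_i}$. Davis's inequality [14] states that $E|\sum m_i|\le CE(\sum m_i^2)^{1/2}$ for martingale differences $m_i$. Apply it to $m_i=(y_i-\beta_i)J_i$ and use (3) and (4):
$$E|B(s)|\le C\Big(\sqrt s+Ey_*+\big(\textstyle\sum_i E\beta_i^2\big)^{1/2}\Big)+\sum_iE|\beta_i-Ey_i|\le C(\sqrt s+A_N).$$
Finally, $G_K(c)=\int_0^\infty\frac c2e^{-cs/2}B(s)\,ds$. The weight and its $c$-derivative are bounded in absolute value by $C(1+s)e^{-s/4}$. Integrating proves the second claim. ∎

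### 4.2 The quadratic variation in cases (i) and (ii)

Fix $\varepsilon\in(0,1)$ and let $K=\lfloor(1-\varepsilon)N\rfloor$. Put $d_i^0=\langle\xi_i,S_{i-1}\rangle$ and
$$v_i=E[(d_i^0)^2\mid\mathcal F_{i-1}]=\langle S_{i-1},\Theta S_{i-1}\rangle.$$
Decompose $\langle\xi_1,\xi_2\rangle=h'+h''$ by Lemma 4, and let $d_i'=\sum_{j<i}h'(\xi_i,\xi_j)$. Uniformly in $i$,
$$E(d_i-d_i^0)^2\le\nu^2+N\nu\|\Theta\|_{op}=o(N),\qquad E(d_i^0-d_i')^2=o(N),\qquad Ed_i'^4=o(N^3).$$
The last bound is (2), applied conditionally on $\xi_i$. By Cauchy–Schwarz,
$$E|d_i^2-d_i'^2|+E\big|v_i-E[d_i'^2\mid\mathcal F_{i-1}]\big|=o(N).$$
For $i\le K$ we have $R_i\ge\varepsilon N^2/2$. So the martingale $\sum_{i\le k}(d_i'^2-E[d_i'^2\mid\mathcal F_{i-1}])/R_i$ has variance $o(1)$ at $k=K$. Moreover,
$$\max_i d_i^2\le2\Big(\sum_i d_i'^4\Big)^{1/2}+2\sum_i(d_i-d_i')^2=o_P(N^2).$$
With Doob's inequality, these facts give
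$$\max_{i\le K}|y_i|=o_P(1),\qquad\max_{k\le K}\Big|\Lambda_k-\sum_{i=2}^k\frac{v_i}{R_i}\Big|=o_P(1). \tag{5}$$

Next,
$$\max_{k\le N}E\big|\langle S_k,\Theta S_k\rangle-k\sigma^2\big|\le o(N)+\sqrt2N\|\Theta\|_{op}. \tag{6}$$
Indeed, each diagonal term $\langle\xi_j,\Theta\xi_j\rangle$ has mean $\sigma^2$ and is within $o(1)$ in $L^1$ of $g_{h'}(\xi_j)$, whose variance is $o(N)$. The off-diagonal sum is centred, with variance at most $2N^2\operatorname{tr}\Theta^4\le2N^2\|\Theta\|_{op}^2$.

We claim that $V=\langle S_N,\Theta S_N\rangle/N$ is bounded away from zero in probability. It suffices to check this along subsequences with $\|\Theta\|_{op}\to\lambda$. If $\lambda=0$, then $V\to1$ by (6). If $\lambda>0$, let $e$ be a top unit eigenvector. Lemma 4(b) and the central limit theorem give
$$V\ge\|\Theta\|_{op}\langle e,S_N\rangle^2/N\Rightarrow\lambda^2\chi_1^2.$$
This proves the claim.

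Given $\eta>0$, choose $a>0$ with $P(V\le4a)\le\eta$ for large $N$. By Kolmogorov's maximal inequality, there is $\delta>0$ such that, for large $N$,
$$P\Big(\max_{i>(1-\delta)N}\|\Theta^{1/2}(S_N-S_{i-1})\|^2>aN\Big)\le\frac{\delta N+1}{aN}\le\eta.$$
Outside these two events, $v_i\ge aN$ for all $i>(1-\delta)N$. Then (4) and (5) give $\Lambda_K\ge a\log(\delta/\varepsilon)-o_P(1)$. Consequently
$$\lim_{\varepsilon\to0}\limsup_NP(\Lambda_K\le s)=0\quad\text{for every }s. \tag{7}$$

Apply $1-e^{-u}\le u\le(1+u)(1-e^{-u})$ with $u=cy_i^2$, multiply by $e^{-c\Lambda_{i-1}}$, and sum. This gives
$$0\le\sum_ix_i(c)^2-(1-e^{-c\Lambda_N})\le\sum_icy_i^2\big(e^{-c\Lambda_{i-1}}-e^{-c\Lambda_i}\big).$$
So $|\sum_ix_i(c)^2-1|$ is at most
$$c\max_{i\le K}y_i^2+(1+cy_*^2)e^{-c\Lambda_K}.$$
The same quantity bounds $\max_ix_i(c)^2$. By (5), (7) and Lemma 5,
$$\sum_ix_i(c)^2\to1,\qquad\max_i|x_i(c)|\to0\qquad\text{in probability.} \tag{8}$$

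Finally, $T(c)/\sqrt c=G_1(c)+\sum_i(Ey_i)e^{-c\Lambda_{i-1}/2}$. The last sum and its $c$-derivative are $O(\nu)$, by (3) and (4). Lemma 5 and $\hat c\to1$ therefore give
$$T=T(1)+o_P(1)=O_P(1). \tag{9}$$

The dual form of empirical likelihood [15] is
$$\ell=2\sup_\lambda\sum_i\log(1+\lambda x_i), \tag{10}$$
where $\lambda$ ranges over the values that make every $1+\lambda x_i$ positive. By (8), the concave function $2\sum_i\log(1+\lambda x_i)$ equals $2\lambda T-\lambda^2+o_P(1)$ uniformly on compact sets. Since $T=O_P(1)$, it follows that $\ell=T^2+o_P(1)$.

### 4.3 Proof of (i)

McLeish's theorem [16, Theorem 2.1] gives $\sum_jx_j(1)\Rightarrow N(0,1)$ under (8), provided that for each real $t$ the products $\prod_j(1+\mathrm itx_j(1))$ are uniformly integrable with means tending to one.

When $\Delta=0$, the $x_j(1)$ are martingale differences. Stop them when their sum of squares first exceeds 2. By (8), this changes nothing with probability tending to one. The stopped product has mean one and modulus at most $e^{t^2}(1+|t|y_*)$. This bound is uniformly integrable by Lemma 5. So $T(1)\Rightarrow N(0,1)$, and (9) finishes the proof.

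### 4.4 Proof of (ii)

Keep $K=\lfloor(1-\varepsilon)N\rfloor$. By (5), (6) and $R_i-R_{i+1}=i-1$, uniformly for $k\le K$,
$$\Lambda_k=\sum_{i=2}^k\frac{i-1}{R_i}+o_P(1)=\log\frac{R_2}{R_{k+1}}+o_P(1).$$
Thus $x_i(1)=w_id_i/\sqrt{R_2}$, where the weights $w_i=(R_2/R_i)^{1/2}e^{-\Lambda_{i-1}/2}$ are predictable and $\max_{i\le K}|w_i-1|=o_P(1)$.

For predictable $|a_i|\le\delta$ and a deterministic index set $I$, splitting $d_i=(d_i-b_i)+b_i$ and using (3) gives
$$E\Big|\sum_{i\in I}a_id_i\Big|\le C\delta\sqrt{N|I|}.$$
Take $a_i=(w_i-1)1\{|w_i-1|\le\delta\}$ and let $\delta\to0$. This shows $\sum_{i\le K}(w_i-1)d_i=o_P(N)$. Taking $a_i=1$ shows $E|\sum_{i>K}d_i|\le CN\sqrt{1-K/N}$. Also
$$\Big|\sum_{i>K}x_i(1)\Big|\le e^{-\Lambda_K/2}|G_K(1)|+3\nu\sqrt{1-K/N}.$$
Here $e^{-\Lambda_K}\le2\varepsilon+o_P(1)$ and $E|G_K(1)|\le C$. Letting $\varepsilon\to0$ and using (9), we obtain
$$T=R_2^{-1/2}\sum_id_i+o_P(1).$$
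Since $\sigma\to1$, this is the asserted equivalence.

Applied to the centred sample $(\xi_i)$, this equivalence and part (i) give $R_2^{-1/2}\sum_id_i^0\Rightarrow N(0,1)$. Finally,
$$\sum_id_i=\sum_id_i^0+R_2\|\Delta\|^2+(N-1)\langle\Delta,S_N\rangle.$$
The last term has variance at most $N^2\nu\|\Theta\|_{op}=o(N^2)$, and $\sqrt{R_2}\|\Delta\|^2=\kappa+o(1)$. Hence $T-\kappa\Rightarrow N(0,1)$.

### 4.5 Proof of (iii)

Now $\nu\to\infty$. Let $K=\lfloor N/2\rfloor$, $Z_k=\sum_{i=2}^ky_i$ and $a_k=\nu k^2/N^2$. From (3) and $R_i\le N^2/2$ we get $EZ_k\ge a_k/3$ for $k\ge2$.

For $t\le1/2$, (3), (4) and Doob's inequality give
$$E\Lambda_{\lfloor tN\rfloor}\le4(t^2+\nu t^3),\qquad E\max_{k\le tN}\big(|Z_k-EZ_k|+|y_k|\big)\le C(t+\sqrt\nu\,t^{3/2}). \tag{11}$$
Let $\eta=\max_{k\le K}(|Z_k-EZ_k|+|y_k|)/(1+a_k)$. Summing over $t=1/2,1/4,\dots$ yields
$$E\eta\le C\sum_t\frac{t+\sqrt\nu\,t^{3/2}}{1+\nu t^2/4}\le C\nu^{-1/4}\to0.$$

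Put $q_k=e^{-c\Lambda_k/2}$ and $\pi_k=q_{k-1}-q_k$. Define the convex combination
$$\bar a=\sum_{k=2}^K\pi_ka_k+q_Ka_K.$$
For $k_0=\lfloor N\nu^{-2/5}\rfloor$, (11) gives $\Lambda_{k_0}=o_P(1)$, while $a_{k_0}\sim\nu^{1/5}$. Hence $\bar a\ge q_{k_0}a_{k_0}\to\infty$ in probability.

By Lemma 5, both $\sup_c|G_K(c)|$ and $y_*$ are $o_P(\nu)=o_P(a_K)$. Summation by parts and $Ey_i\ge0$ now give
$$\frac{T(c)}{\sqrt c}\ge\sum_{k=2}^K\pi_kZ_k+q_K\big(Z_K+G_K(c)\big)\ge\big(\tfrac13-o_P(1)\big)\bar a.$$
Thus $T\to\infty$.

If $cy_k^2\le1$, then $x_k(c)^2\le2(q_{k-1}^2-q_k^2)$. Otherwise $q_{k-1}\le3\pi_k$. So, at $c=\hat c$,
$$\rho:=\Big(\sum_kx_k^2\Big)^{1/2}\le\sqrt2+3\sqrt c\sum_{k=2}^N\pi_k|y_k|\le\sqrt2+C\{\eta(1+\bar a)+q_Ky_*\}=o_P(\bar a).$$
Take $\lambda=1/(2\rho)$ in (10), and use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. This gives $\ell\ge T/\rho-1/2\to\infty$. ∎

## 5. Proof of Theorem 2

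By translation invariance take $\mu=0$. For one group,
$$W-EW=\bar\xi-\mathcal LQ,\qquad\bar\xi=\frac1{\sqrt m}\sum_{j\le m}(Y_j-EY),\qquad Q=\frac1{\sqrt m\,(m-1)}\sum_{j\ne l}X_jX_l^T.$$
The two terms are uncorrelated, and $Q$ has covariance $\Omega/(m-1)$. Hence
$$\Theta=\Theta_Y+\mathcal L\Omega\mathcal L^*/(m-1). \tag{12}$$
Scale so that $\sigma=1$. Then $\sigma_Y\le1$.

For independent centred $U$ and $V$,
$$E\langle U,V\rangle^2\le\|\operatorname{Cov}U\|_{HS}\|\operatorname{Cov}V\|_{HS}.$$
So, by Lemma 4(a), in proving $(L_N)$ we may discard any centred summand of $W-EW$ whose covariance tends to zero in Hilbert–Schmidt norm.

**Grouping preserves the Lindeberg condition.** Suppose $Y$ satisfies $(L_n)$. Decompose its normalized kernel as $h'+h''$ by Lemma 4(a), at scale $n$. For a kernel $f$ and two groups $(X_j)$ and $(X_l')$, write $\bar f=m^{-1}\sum_{j,l}f(X_j,X_l')$. Then $E\bar h''^2=Eh''^2\to0$.

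Apply (2) to the $L^2$-valued variables $h'(X_j,\cdot)$, and then conditionally on each group in turn. This gives
$$Eg_{\bar h'}^2\le\frac{Eg_{h'}^2}m+O(1)=o(N),\qquad E\bar h'^4\le\frac{Eh'^4}{m^2}+\frac{3Eg_{h'}^2}m+3Eg_{\bar h'}^2=o(N^2).$$
So $\bar\xi$ satisfies $(L_N)$.

**Case (b).** The term $\mathcal LQ$ can be discarded. The claim about $\Theta-\Theta_Y$ follows from (12).

**Case (a).** Use an eigenbasis $(e_r)$ of $\Sigma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and coordinates $X^{(r)}$. Then
$$\sigma_Y^2=\sum_{r,s,t,u}\operatorname{Cov}\big(X^{(r)}X^{(s)},X^{(t)}X^{(u)}\big)^2.$$
For $r\ne s$ we have the identity
$$\operatorname{Var}(X^{(r)}X^{(s)})-\operatorname{Cov}\big((X^{(r)})^2,(X^{(s)})^2\big)=\lambda_r\lambda_s.$$
So the terms $(r,s,r,s)$ and $(r,r,s,s)$ together contribute at least $\lambda_r^2\lambda_s^2/2$. Therefore
$$\sum_{r<s}\lambda_r^2\lambda_s^2\le\sigma_Y^2\le1. \tag{13}$$

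Write $Q=\gamma A+Q'$, where $A=e_1e_1^T$ and $Q'\perp A$. The eigenvalues of $\Omega$ are $2\lambda_r\lambda_s$ for $r\le s$, and $A$ is an eigenvector for $2\lambda_1^2$. Since $\sum_{r\ge2}\lambda_r^4\le\sum_{r<s}\lambda_r^2\lambda_s^2$, (13) gives $\|\operatorname{Cov}Q'\|_{HS}\le\sqrt8/(m-1)$. We discard $Q'$.

By (12), $2\lambda_1^2\le m-1$. Hence $E(X^{(1)})^4\le\lambda_1^2+\sigma_Y\le m$. Expand $E(\sum_{j\ne l}X_j^{(1)}X_l^{(1)})^4$. In a nonzero term, each index that occurs does so between two and four times. There are thus $O(m^4)$ such terms, each at most $(E(X^{(1)})^4)^2\le m^2$ in absolute value. It follows that $E\gamma^4=O(1)$.

With $u=\langle A,\bar\xi\rangle$, the kernel of $\bar\xi-\gamma A$ is
$$\langle\bar\xi_1,\bar\xi_2\rangle-(u_1\gamma_2+\gamma_1u_2)+\gamma_1\gamma_2.$$
The first term is $N$-regular. By Lemma 4(b) for $\bar\xi$, we may replace $u$ by a centred $u'$ with $Eu'^2=O(1)$ and $Eu'^4=o(N)$, at a cost $o(1)$ in $L^2$. The other terms then have fourth moment $o(N)$. They are regular by Lemma 4(a), because $Eg_f^2\le Ef^4$ for any kernel $f$. This proves (a).

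**Case (c).** For any vector $v$,
$$\langle v,Y-EY\rangle=Z^TBZ-\operatorname{tr}B,\qquad B=\Gamma^T(\mathcal L^*v)\Gamma.$$
Its variance is $2\sum_{r\ne s}B_{rs}^2+\sum_r(EZ_r^4-1)B_{rr}^2$. This lies within constant factors of $2\|B\|_F^2=\langle v,\mathcal L\Omega\mathcal L^*v\rangle$. Hence $\|\mathcal L\Omega\mathcal L^*\|_{HS}\asymp\sigma_Y$.

With bounded eighth moments, $E(Z^TBZ-\operatorname{tr}B)^4\le C\|B\|_F^4$ [17, Lemma B.26]. So $\zeta=Y-EY$ satisfies $E\langle v,\zeta\rangle^4\le C\langle v,\Theta_Yv\rangle^2$ for all $v$. Conditioning, and then Minkowski's inequality in an eigenbasis of $\Theta_Y$, give
$$E\langle\zeta_1,\zeta_2\rangle^4\le CE\langle\zeta,\Theta_Y\zeta\rangle^2\le C^2\sigma_Y^4.$$
Thus $(L_n)$ holds and (b) applies. ∎

**Remark.** The second estimating equation of [1] adds power in the direction $\mathbf 1\mathbf 1^T$. When $\mathbf 1^T\Sigma_0\mathbf 1>0$, it can be included here by taking
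$$\mathcal L(A)=\big(A/\|\Sigma_0\|_F,\ \mathbf 1^TA\mathbf 1/\mathbf 1^T\Sigma_0\mathbf 1\big).$$
Let $\delta_1,\delta_2$ be the norms of the two components of $\mathcal L(\Sigma-\Sigma_0)$. In case (c), bounding the two diagonal blocks of $\mathcal L\Omega\mathcal L^*$ gives $\sigma_Y\le C\|\mathcal L\Sigma\|^2\le C(1+\delta_1^2+\delta_2^2)$. So our test is consistent whenever $n(\delta_1^2+\delta_2^2)\to\infty$. For small $\delta_1,\delta_2$, the noncentrality in [1, Theorem 2.4] has order only $n(\delta_1^4+\delta_2^2)$.

## 6. Proof of Theorem 3

### 6.1 Level and power of the test

Gaussian data satisfy Theorem 2(c), with $\Theta_Y=\mathcal L\Omega\mathcal L^*$. The null limit holds along every sequence in $H_0$, and hence uniformly. For the power, take any sequence in $\mathcal A$ and argue along subsequences.

In the identity problem,
$$\sigma_Y^2=2(\operatorname{tr}\Sigma^2)^2+2\operatorname{tr}\Sigma^4,\qquad\|\Theta_Y\|_{op}=2\|\Sigma\|_{op}^2.$$
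We may assume $n\|\Sigma-I\|_F^2/p\to\beta\in[b^2,\infty]$. If $\beta<\infty$, then $\|\Sigma-I\|_F=o(\sqrt p)$. Hence $\sigma_Y\sim\sqrt2\,p$, $\|\Theta_Y\|_{op}=o(p)$ and $\kappa\to\beta/2$. By Theorem 1(ii), the power tends to $\Phi(\beta/2-z_\alpha)$. If $\beta=\infty$, the bound $\sigma_Y\le4p+4\|\Sigma-I\|_F^2$ gives $\kappa\to\infty$. By Theorem 1(iii), the power tends to one.

In the banded problem put $q=p-\tau$. The operator $\Theta_Y$ has $q(q+1)/2$ nonzero eigenvalues, all in $[2M^{-2},2M^2]$. So $\|\Theta_Y\|_{op}=o(\sigma_Y)$. Also $\liminf\kappa\ge b^2/2$ by the definition of $\mathcal A$, and Theorem 1(ii) or (iii) applies.

In both problems the limit inferior of the worst-case power is at least $\Phi(b^2/2-z_\alpha)$.

### 6.2 No test does better

We use a triangular regression prior, for which the mixture likelihood is explicit. Take $\mu=0$, and in the identity problem put $\tau=1$. Let $q=p-\tau$, fix $a>b$, and set $s^2=a^2/(nq)$.

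Let $B$ have independent $N(0,s^2)$ entries at the positions $(j,l)$ with $j-l\ge\tau$, and zeros elsewhere. For $n>a^2$ define
$$D=\operatorname{diag}\big(1-(j-\tau)_+s^2\big)_{j\le p},\qquad\Sigma=(I-B)^{-1}D(I-B)^{-T}.$$

**The prior concentrates on $\mathcal A$.** The nonzero block of $B$ is a conditional expectation of a $q\times q$ matrix with i.i.d. $N(0,s^2)$ entries. So $E\|B\|_{op}\le2s\sqrt q=2a/\sqrt n$. Also
$$\|B+B^T\|_F^2=(1+o_P(1))s^2q^2,\qquad\|D-I\|_{op}\le a^2/n,\qquad\|D-I\|_F\le s^2q^{3/2}=o(sq).$$
Expanding the inverses gives $\|\Sigma-I\|_{op}=o_P(1)$ and $\|\Sigma-I-B-B^T\|_F=o_P(sq)$. Thus $\|\Sigma-I\|_F^2$ and $\|\Pi_\tau\Sigma\|_F^2$ both equal $(1+o_P(1))a^2q/n$, while $\|\Pi_\tau\Omega\Pi_\tau\|_{HS}=(1+o_P(1))\sqrt2\,q$. Since $a>b$, the prior probability of $\mathcal A$ tends to one.

**The mixture likelihood.** Let $u_1,\dots,u_p\in\mathbb R^n$ be the columns of the data matrix. Given $B$,
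$$u_j=\sum_lB_{jl}u_l+\sqrt{D_{jj}}\,\epsilon_j,$$
with independent $\epsilon_j\sim N(0,I_n)$. Row $j$ of $B$ is independent of $u_1,\dots,u_{j-1}$. Under the mixture, the first $\tau$ columns are therefore independent and standard normal. Given its predecessors,
$$u_{\tau+k}\sim N(0,I_n+H_k),\qquad H_k=s^2\sum_{l\le k}(u_lu_l^T-I_n),\qquad1\le k\le q.$$

Let $\eta_{kr}$ be the eigenvalues of $H_k$, and $\zeta_{kr}$ the coordinates of $u_{\tau+k}$ in a corresponding eigenbasis. The likelihood ratio $L$ of the mixture to $P_I$ satisfies
$$\log L=\frac12\sum_{k,r}\frac{\eta_{kr}}{1+\eta_{kr}}(\zeta_{kr}^2-1)+\frac12\sum_{k,r}\Big(\frac{\eta_{kr}}{1+\eta_{kr}}-\log(1+\eta_{kr})\Big). \tag{14}$$
Under $P_I$, the $\zeta_{kr}$ are i.i.d. $N(0,1)$, and the $\eta_{kr}$ are predictable in lexicographic order.

**Its limit under $P_I$.** The matrices $F_l=u_lu_l^T-I_n$ are i.i.d. and centred, with
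$$E\|F_1\|_F^2=n(n+1),\qquad E\|F_1\|_F^4\le Cn^4,\qquad E\langle F_1,F_2\rangle^2=2n(n+1).$$
So $\|\sum_{l\le k}F_l\|_F^2$ has mean $kn(n+1)$. Its standard deviation is at most $C(\sqrt q\,n^2+qn)=o(qn^2)$. Summing over $k$ gives
$$\sum_{k,r}\eta_{kr}^2=\sum_k\|H_k\|_F^2\to a^4/2\quad\text{in probability.}$$
Doob's inequality gives $E\max_k\|H_k\|_F^2\le4s^4qn(n+1)\to0$. Hence $\max|\eta_{kr}|=o_P(1)$.

The second term of (14) therefore tends to $-a^4/8$. The first is a martingale whose conditional variance tends to $a^4/4$, and the conditional fourth moments of its increments sum to $o_P(1)$. With $\theta=a^2/2$, the martingale central limit theorem gives
$$\log L\Rightarrow N(-\theta^2/2,\theta^2).$$

**Conclusion.** Let $t=\exp(\theta z_\alpha-\theta^2/2)$. For tests of asymptotic level $\alpha$,
$$\inf_{\Sigma\in\mathcal A}E_\Sigma\phi_n\le E_I[L\phi_n]+o(1)\le t\alpha+E_I(L-t)_++o(1).$$
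Since $E_IL=1$,
$$E_I(L-t)_+=1-E_I\min(L,t)\to\Phi(\theta-z_\alpha)-t\alpha.$$
The limit superior of the worst-case power is thus at most $\Phi(a^2/2-z_\alpha)$. Let $a\downarrow b$. ∎
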